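\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{lm}{Lemma}[section]
\newtheorem{thm}[lm]{Theorem}
\newtheorem{prp}[lm]{Proposition}
\newtheorem{fact}[lm]{Fact}
\newtheorem*{conjj}{Conjecture}

\newcommand{\dd}{\mathbf{D}}
\newcommand{\dhh}{\mathbf{D}[p_1,\ldots,p_h]}
\newcommand{\cch}{CC[p_1,\ldots,p_h]}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\csat}{\textup{\textsc{Csat}}}
\newcommand{\ceqv}{\textup{\textsc{Ceqv}}}
\newcommand{\pand}{\mathsf{AND}}
\newcommand{\cmod}{\mathsf{MOD}}
\newcommand{\po}[1]{\mathbf{#1}}
\newcommand{\ov}[1]{\overline{#1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Intermediate complexity by cutting into boxes]
{Intermediate complexity of modular circuits satisfiability by cutting into boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{ikk20} Idziak, Kawa\l{}ek and Krzaczkowski located the complexity of circuit satisfiability and equivalence over certain finite nilpotent algebras $\dhh$. The Exponential Time Hypothesis gives the lower bound $2^{\Omega(\log^{h-1}n)}$. The Strong Exponential Size Hypothesis gives a deterministic upper bound $2^{O(\log^{h}n)}$ and a probabilistic one $2^{O(\log^{h-1}n)}$.

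We give a short, self-contained proof of all three bounds. Both algorithms come from one partition of the set of inputs into boxes, each holding exactly one solution. The normal forms, the two level-by-level constructions of solutions and the linear-algebraic isolation lemma of the original proof are not needed.
\end{abstract}

\keywords{circuit satisfiability, intermediate problems, modular circuits, nilpotent algebras}

\maketitle

\section{Introduction}

In \cite{ik18} Idziak and Krzaczkowski studied circuits whose wires carry elements of a finite algebra $\mathbf A$ and whose gates are the constants and the basic operations of $\mathbf A$. Each fixed algebra gives rise to two decision problems:
\begin{itemize}
\item $\csat(\mathbf A)$ -- do two given circuits agree on some input?
\item $\ceqv(\mathbf A)$ -- do two given circuits agree on all inputs?
\end{itemize}
Their classification left open the algebras that are nilpotent without being supernilpotent. Within this class Idziak, Kawa\l{}ek and Krzaczkowski \cite{ikk20} found an algebra $\dd=\dhh$ for every $h\geq2$ and every sequence of primes with $p_j\neq p_{j+1}$. It is the group $\Z_{p_1}\times\ldots\times\Z_{p_h}$ with unary operations that let each factor act on the preceding one.

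The main result of \cite{ikk20} consists of three bounds for $\dd$, which we number as they are numbered there. We write $|\Gamma|$ for the size of the input circuit, and all constants depend only on $\dd$. The first bound uses the Exponential Time Hypothesis (ETH), the statement that for some $\delta>0$ no deterministic algorithm solves 3-SAT with $n$ variables in time $O(2^{\delta n})$.

\begin{thm}\label{thm-lower}
Assume ETH. There is $c>0$ such that neither $\csat(\dd)$ nor $\ceqv(\dd)$ has a deterministic algorithm running in time $O(2^{c\log^{h-1}|\Gamma|})$.
\end{thm}

A refutation of ETH has recently been reported (see \cite{eth26}), which would make this statement vacuous. We make no use of it. We derive Theorem \ref{thm-lower} from an unconditional reduction, which also gives superpolynomial bounds for $h\geq3$ under weaker hypotheses.

The upper bounds depend on the cost of computing conjunctions by counting. A gate $\cmod_p^R$ returns $1$ if the sum of its Boolean inputs modulo $p$ lies in $R$, and $0$ otherwise. As in \cite{ikk20}, parallel wires are allowed. A $\cch$-circuit has $h$ levels, and level $j$ consists of $\cmod_{p_j}$ gates. Level $h$ reads the inputs, level $j<h$ reads level $j+1$, and level $1$ is the output gate. The Strong Exponential Size Hypothesis of \cite{ikk20} sharpens a conjecture of Barrington, Straubing and Th\'erien \cite{bst90}.

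\begin{conjj}[SESH]
For some $c>0$, the least size of a $\cch$-circuit computing the $d$-ary conjunction $\pand_d$ is $\Omega(2^{cd^{1/(h-1)}})$.
\end{conjj}

\begin{thm}\label{thm-det}
Assume SESH. For some $c$, both $\csat(\dd)$ and $\ceqv(\dd)$ can be decided deterministically in time $O(2^{c\log^{h}|\Gamma|})$.
\end{thm}

\begin{thm}\label{thm-prob}
Assume SESH. For some $c$, both $\csat(\dd)$ and $\ceqv(\dd)$ can be decided probabilistically, with one-sided error, in time $O(2^{c\log^{h-1}|\Gamma|})$.
\end{thm}

Most of the original proof is spent on these two theorems. It puts circuits into a canonical form and then runs through the $h$ coordinates of $\dd$ twice, once to make a solution sparse and once to produce many solutions. At every stage a system of equations is merged into one by expanding a $(p_1-1)$-th power. The second run also needs Gaussian elimination and a lemma on isolating a point by an affine subspace.

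Our argument treats all coordinates and both theorems at once. If an equation in $n$ variables is solvable, then repeated cutting divides $D^n$ into boxes $B_1\times\ldots\times B_n$ with exactly one solution each. Such a box encodes a conjunction, so under SESH only $k=O(\log^{h-1}|\Gamma|)$ of its sides have more than one element. The box containing zero then gives a solution with at most $k$ nonzero entries, and counting the boxes gives at least $|D|^{n-k}$ solutions.

Several ingredients have predecessors. Searching among sparse tuples goes back to \cite{gr02,bmmtt00}. The closest relatives of the box argument are in \cite[Corollary 2.2 and Remark 2.3]{ikk22}. There, for Boolean circuits, one argument minimizes the weight of a solution and another repeatedly halves the set of solutions. To use Boolean arguments of this kind over an algebra one first encodes its variables by bits, as in \cite{ikk25}. Our partition is the familiar decision-tree splitting, and the point is that it gives both conclusions directly over $D$.

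Circuits over general nilpotent algebras are translated into modular circuits in \cite{komp22,kk26}. Those translations may spend several levels of gates on one level of the algebra, whereas the exponents above require depth $h$. Fact \ref{fact-and} below achieves this depth with linearly many gates. It develops Fact 3.1 of \cite{ikk20}, which handles one input coordinate and one output coordinate at a time.

For the lower bound we keep the tree of conjunctions from \cite{ikk20}. The only gain there is that the interpolation lemma imported from \cite[Lemma 3.1]{ikk18} (see also \cite{bst90}) is replaced by an explicit identity, a form of the well-known inversion of the finite Radon transform.

Section \ref{sect-main} contains the complete proofs. The only outside result used is the Sparsification Lemma. The results of \cite{ikk20} on congruence lattices and on the group $\mathbf S_4$ are separate from these three theorems and are not treated here.

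\section{A paradigm for intermediate complexity}\label{sect-main}

Let $b(0)=0$ and $b(a)=1$ for $a\neq0$, with the values $0,1$ read in whichever field is needed. The algebra $\dd$ is the group $D=\Z_{p_1}\times\ldots\times\Z_{p_h}$ with the additional operations
\begin{align*}
e_j(a_1,\ldots,a_h)&=(0,\ldots,0,a_j,0,\ldots,0) &&\text{for } 1\leq j\leq h,\\
v_j(a_1,\ldots,a_h)&=(0,\ldots,0,b(a_{j+1}),0,\ldots,0) &&\text{for } 1\leq j<h,
\end{align*}
where the displayed entry is in position $j$. We identify $e_jD$ with $\Z_{p_j}$. Thus $e_jx$ is the $j$-th coordinate of $x$, and $v_jx=b(e_{j+1}x)\in\Z_{p_j}$.

After subtracting one circuit from the other, both problems concern a single equation $\Gamma(x_1,\ldots,x_n)=0$. The size $|\Gamma|$ counts all nodes, including inputs, and we assume $|\Gamma|\geq2$. Logarithms are binary.

\subsection{The structure of $\dhh$}

The alternation of primes is used only through the following identity.

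\begin{lm}\label{lm-inv}
Let $p\neq q$ be primes. Every function $f:\Z_q^r\to\Z_p$ satisfies
\[
f(\ov x)=q^{-r}\sum_{\ov a,\ov\beta\in\Z_q^r}f(\ov a)
\Big(b\big(\ov\beta\cdot(\ov x-\ov a)+1\big)-b\big(\ov\beta\cdot(\ov x-\ov a)\big)\Big),
\]
where the arguments of $b$ are computed in $\Z_q$ and everything else in $\Z_p$. In particular $f$ is a $\Z_p$-linear combination of $2q^{2r}$ functions $b(\ell)$ with $\ell$ affine over $\Z_q$.
\end{lm}

\begin{proof}
Fix $\ov a$ and sum the large bracket over $\ov\beta$. If $\ov a=\ov x$, each term is $1$ and the sum is $q^r$. Otherwise $\ov\beta\cdot(\ov x-\ov a)$ takes all values in $\Z_q$ equally often. So does $\ov\beta\cdot(\ov x-\ov a)+1$, and the sum is $0$.
\end{proof}

A \emph{box} is a set $B_1\times\ldots\times B_n$ with $\emptyset\neq B_i\subseteq D$. Its \emph{dimension} is the number of sides $B_i$ having more than one element.

\begin{fact}\label{fact-and}
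If a box of dimension $d\geq1$ contains exactly one solution of $\Gamma=0$, then $\pand_d$ has a $\cch$-circuit with $O(|\Gamma|)$ gates and $O(|\Gamma|^2)$ wires.
\end{fact}

\begin{proof}
Let $\ov a$ be that solution. If $|B_i|=1$, put $x_i=a_i$. Otherwise pick $a_i'\in B_i\setminus\{a_i\}$ and put $x_i=a_i'+y_i(a_i-a_i')$ for a new Boolean variable $y_i$. Now $\Gamma=0$ holds exactly when all $d$ variables $y_i$ equal $1$. We regard the nodes of $\Gamma$ as functions of $\ov y$ and build a circuit that tests $\Gamma=0$.

Call an affine combination over $\Z_{p_j}$ of the $y_i$'s and of gates on levels greater than $j$ a \emph{$j$-form}. One gate on level $j$ can compute any Boolean function of a $j$-form: each coefficient becomes a bundle of at most $p_j$ parallel wires, and the constant term is absorbed into the accepting set. Such wires may skip levels. We repair this at the end by relaying each input and each gate through at most $h$ one-input gates $\cmod^{\{1\}}$.

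For $j=h,\ldots,2$ in turn, put on level $j$ a gate computing $b(e_jg)$ for every node $g$ of $\Gamma$. This is possible because, once the levels greater than $j\geq1$ are built, every $e_jg$ is a $j$-form. Indeed, by induction along $\Gamma$:
\begin{itemize}
\item if $g$ is an input or a constant, then $e_jg$ is affine in $\ov y$;
\item if $g$ applies a group operation or some $e_l$, then $e_jg$ is a linear combination of the $j$-th coordinates of its arguments;
\item if $g=v_l(g')$, then $e_jg$ is $0$ for $l\neq j$, and is the gate $b(e_{j+1}g')$ for $l=j$.
\end{itemize}

It remains to test all $h$ coordinates of $\Gamma$ with one output gate. Every gate built so far, every $y_i$ and the constant $1$ can be written as $b(u)$ for a $2$-form $u$. Since $e_1\Gamma$ is a $1$-form, we get
\[
1+e_1\Gamma=\sum_{r=1}^{M}\lambda_r\,b(u_r)
\]
with $M=O(|\Gamma|)$, scalars $\lambda_r\in\Z_{p_1}$ and $2$-forms $u_r$. The other coordinates of $\Gamma$ all vanish iff the tuple of $2$-forms
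\[
\ov z=\big(e_2\Gamma,\ b(e_3\Gamma),\ldots,b(e_h\Gamma)\big)
\]
is zero. Let $w=1$ if $\ov z$ is zero, and $w=0$ otherwise. Then $\Gamma=0$ iff
\begin{equation}\label{eq-top}
w\cdot(1+e_1\Gamma)=\sum_{r=1}^{M}\lambda_r\,w\,b(u_r)
\end{equation}
equals $1$ in $\Z_{p_1}$. Each product $w\,b(u_r)$ is a function of just $h$ $2$-forms, namely $\ov z$ and $u_r$. By Lemma \ref{lm-inv} it is a $\Z_{p_1}$-linear combination of $2p_2^{2h}$ terms $b(u)$, where the $u$'s are again $2$-forms. Add all these $O(|\Gamma|)$ terms to level $2$ as new gates. Then \eqref{eq-top} is a $1$-form, and the output gate checks that it equals $1$.

We used $O(|\Gamma|)$ gates and inputs, with boundedly many wires between any two of them.
\end{proof}

\subsection{Lower bound}

\begin{prp}\label{prp-red}
From a 3-CNF formula $\Phi$ with $m$ clauses one can compute, in time $2^{O(m^{1/(h-1)})}$, a polynomial $\po t_\Phi$ of $\dd$ whose value at $\ov x$ is $1\in\Z_{p_1}$ if the assignment $(b(e_hx_i))_i$ satisfies $\Phi$, and $0$ otherwise.
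\end{prp}

\begin{proof}
The operation $v_j$ acts as $b:\Z_{p_{j+1}}\to\Z_{p_j}$, and multiplication by a scalar is repeated addition. So if $\po t_1,\ldots,\po t_r$ are polynomials with values in $\Z_{p_{j+1}}$ and $f:\Z_{p_{j+1}}^r\to\Z_{p_j}$ is any function, Lemma \ref{lm-inv} writes $f(\po t_1,\ldots,\po t_r)$ explicitly as a polynomial of length $2^{O(r)}\max_i|\po t_i|$.

Put $s=\lceil m^{1/(h-1)}\rceil$. Repeat clauses until there are $s^{h-1}$ of them, and divide them into blocks of $s$. The truth value of a block is a function of at most $3s$ of the polynomials $e_hx_i$. This gives $s^{h-2}$ polynomials with values in $\{0,1\}\subseteq\Z_{p_{h-1}}$. Next, for $j=h-2,\ldots,1$, divide the $s^j$ current polynomials into groups of $s$ and apply to each group the function $b(z_1)\cdots b(z_s)$ from $\Z_{p_{j+1}}^s$ to $\Z_{p_j}$. The single polynomial left at the end is $\po t_\Phi$. Each of the $h-1$ rounds multiplies the length by $2^{O(s)}$, and the formula of Lemma \ref{lm-inv} can be written out in time polynomial in the resulting length.
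\end{proof}

Thus $\Phi$ is satisfiable iff $\po t_\Phi=1$ has a solution, and also iff $\po t_\Phi$ is not identically $0$. By the Sparsification Lemma \cite{ipz01}, ETH implies that for some $\delta>0$ 3-SAT with $m$ clauses cannot be solved in time $O(2^{\delta m})$. Choose $C$ such that both of our instances have size at most $2^{Cm^{1/(h-1)}}$. An algorithm for either problem with running time $O(2^{c\log^{h-1}|\Gamma|})$ would solve 3-SAT in time
\[
2^{O(m^{1/(h-1)})}+O\big(2^{cC^{h-1}m}\big).
\]
For $h\geq3$ the first term is $2^{o(m)}$, so Theorem \ref{thm-lower} holds with $c=\delta/C^{h-1}$. For $h=2$ the theorem only excludes time $O(|\Gamma|^c)$. It then holds with $c=1/2$, since deciding whether a sum of constants is $0$ requires reading all of them. \qed

\subsection{Deterministic upper bound}

Both algorithms rest on the next lemma.

\begin{lm}\label{lm-box}
For every nonempty $Z\subseteq D^n$, the set $D^n$ can be partitioned into boxes each containing exactly one point of $Z$.
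\end{lm}

\begin{proof}
Start with the single box $D^n$. As long as some box contains two points $\ov a,\ov a'\in Z$, choose $i$ with $a_i\neq a_i'$ and cut the box in two by splitting its side $B_i$ into $\{a_i\}$ and $B_i\setminus\{a_i\}$. Both parts meet $Z$, so the process stops after $|Z|-1$ cuts.
\end{proof}

Assume SESH. By Fact \ref{fact-and}, the dimension $d$ of a box with exactly one solution satisfies $2^{cd^{1/(h-1)}}=O(|\Gamma|^2)$, whether size counts gates or wires. Hence there is a positive integer $K$, depending only on $\dd$, such that
\[
d\leq k:=K\lceil\log|\Gamma|\rceil^{h-1}.
\]
If the set $Z$ of solutions of $\Gamma=0$ is nonempty, Lemma \ref{lm-box} therefore shows that
\begin{equation}\label{eq-part}
\text{$D^n$ splits into $|Z|$ boxes of dimension at most $k$, with one solution in each.}
\end{equation}
The algorithms do not compute this partition. It is used only in their analysis.

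Take the box containing $(0,\ldots,0)$. All but at most $k$ of its sides are $\{0\}$, so its solution has at most $k$ nonzero entries. To decide $\csat(\dd)$ we evaluate $\Gamma$ on all such tuples. There are at most $(1+n|D|)^k=2^{O(\log^h|\Gamma|)}$ of them, and each evaluation takes polynomial time. To decide $\ceqv(\dd)$ we run this test on $\Gamma-a=0$ for each $a\in D\setminus\{0\}$. This proves Theorem \ref{thm-det}. \qed

\subsection{Probabilistic upper bound}

Each box in \eqref{eq-part} has at most $|D|^k$ points, so
\[
|Z|\geq|D|^{n-k}.
\]
We evaluate $\Gamma$ on $|D|^k$ independent uniformly random tuples and accept if one of them is a solution. An unsolvable equation is never accepted. A solvable one is rejected with probability at most $(1-|D|^{-k})^{|D|^k}<1/e$. (With fair coins, use rejection sampling and give up after ten times the expected number of tosses. The error stays below $1/e+1/10<1/2$.) As $h\geq2$, the running time is $|D|^k|\Gamma|^{O(1)}=2^{O(\log^{h-1}|\Gamma|)}$. We handle $\ceqv(\dd)$ as before, and Theorem \ref{thm-prob} follows. \qed

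\section{Conclusions}

The cutting in Lemma \ref{lm-box} may start from any box $L_1\times\ldots\times L_n$, and any point of that box may play the role of zero. So Theorems \ref{thm-det} and \ref{thm-prob} hold, with the same exponents, when each variable $x_i$ is restricted to a list $L_i\subseteq D$. Satisfiability with lists is studied for general algebras in \cite{ikkw26}.

Proposition \ref{prp-red} does not depend on the status of ETH. Let $h\geq3$ and $1/(h-1)\leq\alpha<1$. If 3-SAT with $m$ clauses cannot be solved in time $2^{O(m^\alpha)}$, then neither problem can be solved in time $2^{O(\log^{\alpha(h-1)}|\Gamma|)}$. In particular neither is then in $\mathsf P$, while SESH keeps both in quasipolynomial time.

The extra factor $\log|\Gamma|$ in the deterministic exponent comes only from choosing the positions of the $k$ nonzero entries. We do not know whether SESH suffices to remove it for $h\geq3$.

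\begin{thebibliography}{99}

\bibitem{bmmtt00}
D.~A.~M. Barrington, P.~McKenzie, C.~Moore, P.~Tesson and D.~Th\'erien,
\emph{Equation satisfiability and program satisfiability for finite monoids},
MFCS 2000, 172--181.

\bibitem{bst90}
D.~A.~M. Barrington, H.~Straubing and D.~Th\'erien,
\emph{Non-uniform automata over groups},
Inform. and Comput. 89 (1990), 109--132.

\bibitem{gr02}
M.~Goldmann and A.~Russell,
\emph{The complexity of solving equations over finite groups},
Inform. and Comput. 178 (2002), 253--262.

\bibitem{ikk18}
P.~M. Idziak, P.~Kawa\l{}ek and J.~Krzaczkowski,
\emph{Expressive power, satisfiability and equivalence of circuits over nilpotent algebras},
MFCS 2018.

\bibitem{ikk20}
P.~M. Idziak, P.~Kawa\l{}ek and J.~Krzaczkowski,
\emph{Intermediate problems in modular circuits satisfiability},
LICS 2020; arXiv:2002.08626 (numbering as on arXiv).

\bibitem{ikk22}
P.~M. Idziak, P.~Kawa\l{}ek and J.~Krzaczkowski,
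\emph{Complexity of modular circuits},
LICS 2022; arXiv:2106.02947 (numbering as on arXiv).

\bibitem{ikk25}
P.~M. Idziak, P.~Kawa\l{}ek and J.~Krzaczkowski,
\emph{Nonuniform deterministic finite automata over finite algebraic structures},
ICALP 2025, LIPIcs 334, article 161; arXiv:2501.12260.

\bibitem{ikkw26}
P.~M. Idziak, P.~Kawa\l{}ek, J.~Krzaczkowski and A.~Wei\ss,
\emph{Satisfiability of multivalued circuits with lists},
MFCS 2026, LIPIcs 386, article 80.

\bibitem{ik18}
P.~M. Idziak and J.~Krzaczkowski,
\emph{Satisfiability in multi-valued circuits},
LICS 2018; arXiv:1710.08163.

\bibitem{ipz01}
R.~Impagliazzo, R.~Paturi and F.~Zane,
\emph{Which problems have strongly exponential complexity?},
J. Comput. System Sci. 63 (2001), 512--530.

\bibitem{kk26}
P.~Kawa\l{}ek and J.~Krzaczkowski,
\emph{Complexity classes arising from circuits over finite algebraic structures},
LICS 2026; arXiv:2604.21831.

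\bibitem{komp22}
M.~Kompatscher,
\emph{CC-circuits and the expressive power of nilpotent algebras},
Log. Methods Comput. Sci. 18(2) (2022), 12:1--12:15.

\bibitem{eth26}
MIT Hardness Group, J.~Brunner, E.~D. Demaine, F.~Frei, T.~Gomez, M.~Hecher, J.~Li and J.~Lynch,
\emph{ETH is dead, long live SH},
arXiv:2611.02650.

\end{thebibliography}

\end{document}
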